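# A short proof of the Efimov asymptotics for a Hamiltonian in Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Lakaev and Rasulov proved a dichotomy for a lattice Hamiltonian in truncated Fock space. If the associated Friedrichs model has a zero eigenvalue, the Hamiltonian has finitely many negative eigenvalues. If it has a zero-energy resonance, the number of eigenvalues below $z<0$ satisfies $N(z)\sim\mathcal U_0|\log|z||$. We give a short, self-contained proof under weaker hypotheses. Each half follows from one pointwise bound on an integral kernel. A brief additional argument gives $N(z)=\mathcal U_0|\log|z||+O(1)$.

## 1. Introduction

### The model and the theorem

Let $\mathbb T^3=(-\pi,\pi]^3$ be the torus, let $u_0\in\mathbb R$, and let $u,v,w$ be real functions. On $\mathbb C\oplus L^2(\mathbb T^3)\oplus L^2_{\rm sym}((\mathbb T^3)^2)$ define the bounded self-adjoint operator $H$ by

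$$
\begin{aligned}
(Hf)_0&=u_0f_0+\int v(t)f_1(t)\,dt,\\
(Hf)_1(p)&=v(p)f_0+u(p)f_1(p)+\int v(t)f_2(p,t)\,dt,\\
(Hf)_2(p,q)&=\tfrac12\big(v(p)f_1(q)+v(q)f_1(p)\big)+w(p,q)f_2(p,q).
\end{aligned}
$$

We assume the following throughout.

**(A1)** $w\in C^3$ and $w(p,q)=w(q,p)=w(-p,-q)$. The function $w$ vanishes at $(0,0)$ and is positive elsewhere. Its Hessian at $(0,0)$ is positive definite and equals $\begin{pmatrix}l_1W&l_2W\\ l_2W&l_1W\end{pmatrix}$, where $W>0$, $l_1>0$ and $l_2\ne0$.

**(A2)** $u\in C^2$ has a unique, non-degenerate minimum at $0$. The function $v$ is even and Hölder continuous with some exponent $\theta>0$. Decreasing $\theta$ if necessary, we take $\theta\le\frac12$.

**(A3)** The function $\Lambda(p)=\int v(t)^2\,w(p,t)^{-1}dt$ satisfies $\Lambda(p)\le\Lambda(0)$ for all $p$.

The Friedrichs model $h(0)$ acts on $\mathbb C\oplus L^2(\mathbb T^3)$ by

$$
h(0)(f_0,f_1)=\Big(u(0)f_0+\tfrac1{\sqrt2}\int vf_1,\ \ \tfrac1{\sqrt2}vf_0+w(0,\cdot)f_1\Big).
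$$

As in [1], it has a *zero-energy resonance* if $v(0)\neq0$, $u(0)\ne0$, and $1$ is an eigenvalue of the operator

$$
g\mapsto \frac{v}{2u(0)}\int\frac{v(t)g(t)}{w(0,t)}\,dt\qquad\text{on }C(\mathbb T^3). \tag{1}
$$

Put $s=l_2/l_1$ and $\gamma=\sqrt{1-s^2}$. By (A1), $0<|s|<1$. With $P_\ell$ the Legendre polynomials and $\mu>0$, define

$$
k(x,\tau)=\frac1{4\pi^2\gamma\,(\cosh x+s\tau)},\qquad
\sigma_\ell(y)=2\pi\int_{\mathbb R}\int_{-1}^1k(x,\tau)P_\ell(\tau)\cos(xy)\,d\tau\,dx,
$$

$$
U(\mu)=\frac1{4\pi}\sum_{\ell\ge0}(2\ell+1)\,\operatorname{meas}\{y\in\mathbb R:\sigma_\ell(y)>\mu\},\qquad \mathcal U_0=U(1).
$$

This is the constant of [1], written in spherical harmonics. It depends only on $l_2/l_1$. Let $N(z)$ be the dimension of the spectral subspace of $H$ for $(-\infty,z)$.

**Theorem 1.**

(i) *If $h(0)$ has a zero eigenvalue, then $H$ has finitely many negative eigenvalues.*

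(ii) *If $h(0)$ has a zero-energy resonance, then $H$ has infinitely many negative eigenvalues, accumulating at $0$, and*

$$
\lim_{z\uparrow0}\frac{N(z)}{|\log|z||}=\mathcal U_0,\qquad 0<\mathcal U_0<\infty .
$$

*In both cases $\inf\sigma_{\rm ess}(H)=0$.*

**Theorem 2.** *In case (ii), $N(z)=\mathcal U_0|\log|z||+O(1)$ as $z\uparrow0$.*

### Previous results

The effect is due to Efimov [5], and its first rigorous proof is Yafaev's [14]. Sobolev [13] proved the logarithmic law for three-body Schrödinger operators. For the operator $H$, the existence of infinitely many eigenvalues was announced by Lakaev and Rasulov [10].

Theorem 1 is the main theorem of Albeverio, Lakaev and Rasulov [1, Theorem 2.9]. They assume in addition that $u,v,w$ are analytic, that $u$ is even, and that (A3) is strict for $p\neq0$. For (i) they also assume that the maximum of $\Lambda$ is non-degenerate. In [2] they reduce the smoothness to $u\in C^2$, $w\in C^{3,\theta}$ and $v\in C^{\theta}$ with $\theta>\frac12$. Theorem 1 contains both versions (for [2], subtract $\min w$ from $H$).

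The proofs I know for this model and its relatives follow Sobolev's scheme [1, 2, 3, 9, 11, 12]. One transforms the Birman–Schwinger operator into a truncated convolution, discarding compact errors that are norm-continuous up to the threshold. One then applies a Szegő-type limit theorem and a perturbation lemma [13, Theorem 4.5 and Lemma 4.9]. The resulting remainder is $o(|\log|z||)$, as it still is in the recent paper [9]. Finer asymptotics are known for solvable zero-range models; see [6].

### What is new

The main contribution is the proof of Theorem 1, which is complete in §§2–5.

| Step | In [1] | Here |
|---|---|---|
| Reduction | Three successive auxiliary operators, with $u_0=0$ later treated separately | Drop the vacuum and complete one square |
| Finiteness | Non-degeneracy of $\Lambda$ and norm continuity at $z=0$ | Bound the kernel by the zero-energy eigenfunction |
| Threshold expansion | Implicit function theorem and analytic continuation | One second difference |
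| Counting | A chain of model operators and two results based on [13] | One comparison with an explicitly diagonal operator |
| $\mathcal U_0>0$ | Closed formula for the symbol | Convexity of $1/x$ |

No limit theorem for Toeplitz or Wiener–Hopf operators is used, and no prior description of the essential spectrum. Beyond calculus and basic Fourier analysis, we need only the variational principle and the Funk–Hecke formula. The weaker hypotheses come at no extra cost. Theorem 2 is, to my knowledge, new; it is proved in §6, which is not needed for Theorem 1.

The Birman–Schwinger kernel, the logarithmic variable and the limit kernel $k$ come from [13, 1]. Schur complements are used for such operator matrices in [8]. Our periodization is the continuous form of the classical comparison of Toeplitz matrices with circulants [7]. The decoupling by finitely many boundary conditions in §6 is in the spirit of bracketing [4].

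### Conventions

Constants $c,C>0$ never depend on the energy. For a bounded self-adjoint $A$, let $n(\mu,A)$ be the dimension of its spectral subspace for $(\mu,\infty)$. By the variational principle, this is the largest dimension of a subspace on which the form of $A-\mu$ is positive definite. It is at most the codimension of any subspace on which this form is non-positive.

With $\|\cdot\|_2$ the Hilbert–Schmidt norm and $\varepsilon>0$, we have Weyl's inequality

$$
n(\mu+\varepsilon,A)\le n(\mu,B)+\varepsilon^{-2}\|A-B\|_2^2. \tag{2}
$$

Indeed, $B\le\mu$ on a subspace of codimension $n(\mu,B)$, and $A-B\le\varepsilon$ on a subspace of codimension at most $\varepsilon^{-2}\|A-B\|_2^2$.

## 2. Reduction, and proof of part (i)

Put $\psi=v/w(0,\cdot)$. If $h(0)f=0$ with $f\neq0$, the second component gives $f_1=-f_0\psi/\sqrt2$. Hence $f_0\neq0$ and $\psi\in L^2$, and the first component gives

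$$
u(0)=\tfrac12\Lambda(0). \tag{3}
$$

In the resonant case the eigenfunction of (1) is a multiple of $v$, which again gives (3). So (3) holds in both cases.

Change variables by $p\mapsto(l_1W/2)^{1/2}p$, and absorb the square root of the Jacobian into $v$. This is a unitary transformation that preserves the form of $H$, as well as (A3) and (3). The cube becomes a parallelepiped $\Omega=-\Omega$, and on $\Omega^2$

$$
w=Q+O\big((|p|+|q|)^3\big),\qquad Q(p,q):=|p|^2+|q|^2+2s\,p\cdot q,\qquad w\asymp Q\asymp|p|^2+|q|^2 . \tag{4}
$$

Write $z=-\kappa^2$ with $\kappa>0$, and set

$$
D_\kappa(p)=u(p)+\kappa^2-\frac12\int_\Omega\frac{v(t)^2\,dt}{w(p,t)+\kappa^2}.
$$

By (A3), (3) and (A2),

$$
D_\kappa(p)\ge u(p)-u(0)+\kappa^2\ge c|p|^2+\kappa^2. \tag{5}
$$

Let $T_\kappa$ be the operator on $L^2(\Omega)$ with the bounded symmetric kernel

$$
T_\kappa(p,q)=\frac{v(p)v(q)}{2\sqrt{D_\kappa(p)D_\kappa(q)}\,\big(w(p,q)+\kappa^2\big)} .
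$$

**Lemma 3.** $\ n(1,T_\kappa)\le N(-\kappa^2)\le n(1,T_\kappa)+1$.

*Proof.* The number $N(-\kappa^2)$ is the negative index of the form of $H+\kappa^2$. Restricting the form to the hyperplane $f_0=0$ lowers this index by at most one. On that hyperplane, completing the square in $f_2$ gives

$$
\langle(H+\kappa^2)f,f\rangle=\langle(1-T_\kappa)g_1,g_1\rangle+\|g_2\|^2,
$$

where

$$
g_1=\sqrt{D_\kappa}\,f_1,\qquad g_2=\sqrt{w+\kappa^2}\,f_2+\frac{v(p)f_1(q)+v(q)f_1(p)}{2\sqrt{w+\kappa^2}} .
$$

The map $(f_1,f_2)\mapsto(g_1,g_2)$ is a linear bijection of $L^2\oplus L^2_{\rm sym}$. So the restricted form has negative index $n(1,T_\kappa)$. ∎

Since $T_\kappa$ is compact, $N(z)<\infty$ for every $z<0$. Thus the negative spectrum of $H$ is discrete. Also $0\in\sigma_{\rm ess}(H)$: if $f_2$ is the normalized indicator of $\{|p|,|q|<\varepsilon\}$, then $(0,0,f_2)$ tends weakly to zero as $\varepsilon\to0$, while

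$$
\|H(0,0,f_2)\|\le\|v\|_{L^2(|t|<\varepsilon)}+C\varepsilon^2\to0.
$$

Hence $\inf\sigma_{\rm ess}(H)=0$.

**Proof of Theorem 1(i).** By (5) and $w(p,q)\ge c|p||q|$,

$$
|T_\kappa(p,q)|\le C\,\frac{|v(p)|}{|p|^2}\,\frac{|v(q)|}{|q|^2}\le C\,|\psi(p)|\,|\psi(q)|.
$$

Since $\psi\in L^2$, Lemma 3 gives $N(-\kappa^2)\le1+\|T_\kappa\|_2^2\le1+C\|\psi\|^4$ for all $\kappa>0$. ∎

From now on we are in the resonant case. Since $T_\kappa$ is unchanged by $v\mapsto-v$, we assume $v(0)>0$.

## 3. The threshold expansion

**Lemma 4.** *For $p\in\Omega$ and $0<\kappa\le1$,*

$$
D_\kappa(p)=\pi^2v(0)^2\sqrt{\gamma^2|p|^2+\kappa^2}+O\big((|p|+\kappa)^{1+\theta}\big),
\qquad D_\kappa(p)\ge c(|p|+\kappa).
$$

*Proof.* Write $\xi=(p,\kappa)$ and $a=\sqrt{\gamma^2|p|^2+\kappa^2}$. Put

$$
F_w(\xi,t)=\frac1{w(p,t)+\kappa^2},\qquad F_Q(\xi,t)=\frac1{Q(p,t)+\kappa^2}=\frac1{|t+sp|^2+a^2}.
$$

For a function $F(\xi,t)$, let $\delta F=F(0,t)-\frac12F(\xi,t)-\frac12F(-\xi,t)$. Since $v$ and $w$ are even, the substitution $t\mapsto-t$ and (3) give

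$$
D_\kappa(p)=u(p)-u(0)+\kappa^2+\frac12\int_\Omega v(t)^2\,\delta F_w\,dt. \tag{6}
$$

The terms before the integral sum to $O(|\xi|^2)$.

We compare the integral with $v(0)^2\int_{\mathbb R^3}\delta F_Q\,dt$. Let $r=|(\xi,t)|\ge|t|$ and $j\le2$. The $j$-th $\xi$-derivatives of $F_w$ and $F_Q$ are $O(r^{-2-j})$, and those of $w-Q$ are $O(r^{3-j})$. So those of $F_w-F_Q=(Q-w)F_wF_Q$ are $O(r^{-1-j})$. It follows that $G=1_\Omega(t)v(t)^2F_w-v(0)^2F_Q$ satisfies

$$
|\partial_\xi^jG|\le C|t|^{\theta-2-j}\qquad(t\in\mathbb R^3\setminus\{0\}).
$$

Here we used $v(t)^2-v(0)^2=O(|t|^\theta)$ inside $\Omega$, and $|t|^\theta\ge c$ outside. The cases $j=0$ and $j=2$ give

$$
\int_{\mathbb R^3}|\delta G|\,dt\le C\int_{|t|<|\xi|}|t|^{\theta-2}dt+C|\xi|^2\int_{|t|>|\xi|}|t|^{\theta-4}dt\le C|\xi|^{1+\theta}.
$$

It remains to integrate $\delta F_Q$. With $g(t)=(|t|^2+a^2)^{-1}$,

$$
\delta F_Q=\big[\,|t|^{-2}-g(t)\big]+\big[g(t)-\tfrac12g(t+sp)-\tfrac12g(t-sp)\big].
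$$

The first bracket has integral $4\pi\int_0^\infty a^2(\rho^2+a^2)^{-1}d\rho=2\pi^2a$. The second equals

$$
-\frac12\int_{-1}^1(1-|\lambda|)\,\big((sp\cdot\nabla)^2g\big)(t+\lambda sp)\,d\lambda .
$$

Its integral over $\mathbb R^3$ is zero, because $(sp\cdot\nabla)^2g$ is integrable and integrates to zero along every line parallel to $p$. Inserting these facts in (6) proves the expansion.

The lower bound follows from the expansion when $|\xi|$ is small, and from (5) otherwise. ∎

## 4. A diagonal operator

Put $L=\log(1/\kappa)=\frac12|\log|z||$, and assume $L\ge1$. Let $\chi$ be the indicator of $[0,L]$. Note that

$$
0<k(x,\tau)\le Ce^{-|x|}\qquad(|\tau|\le1). \tag{7}
$$

Let $S_L$ be the self-adjoint operator on $L^2(\mathbb R\times\mathbb S^2)$ with the periodized kernel

$$
S_L(x,\omega;x',\omega')=\chi(x)\chi(x')\sum_{m\in\mathbb Z}k(x-x'+mL,\ \omega\cdot\omega').
$$

The Funk–Hecke formula states that, for continuous $g$ and a spherical harmonic $Y$ of degree $\ell$,

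$$
\int_{\mathbb S^2}g(\omega\cdot\omega')Y(\omega')\,d\omega'=2\pi Y(\omega)\int_{-1}^1g(\tau)P_\ell(\tau)\,d\tau .
$$

On $L$-periodic functions, the sum over $m$ unfolds the $x'$-integral to all of $\mathbb R$. Therefore

$$
S_L\big(\chi e^{iyx}Y\big)=\sigma_\ell(y)\,\chi e^{iyx}Y\qquad\text{for } y\in\tfrac{2\pi}L\mathbb Z . \tag{8}
$$

Let $Y$ run through an orthonormal basis of spherical harmonics, with $2\ell+1$ elements of degree $\ell$. The functions in (8) then form an orthogonal basis of $L^2([0,L]\times\mathbb S^2)$. On the orthogonal complement of this space, $S_L=0$.

**Lemma 5.** *The function $U$ is finite and continuous on $(0,\infty)$, and $U(1)>0$. For each fixed $\mu>0$,*

$$
n(\mu,S_L)=2L\,U(\mu)+O(1).
$$

*Proof.* By (7), each $\sigma_\ell$ is real-analytic and, by the Riemann–Lebesgue lemma, vanishes at infinity. Also

$$
\sup_y|\sigma_\ell(y)|\le C\|P_\ell\|_{L^2(-1,1)}=C\sqrt{2/(2\ell+1)} .
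$$

Hence $\sigma_\ell(y)\to0$ as $\ell+|y|\to\infty$, and the equation $\sigma_\ell(y)=\mu$ has only finitely many solutions $(\ell,y)$. So $U$ is finite, and it is continuous by dominated convergence.

The sets $\{\sigma_\ell>\mu\}$ consist of finitely many bounded intervals in total. An interval $I$ contains $L|I|/2\pi+O(1)$ points of $\frac{2\pi}L\mathbb Z$. Together with (8), this gives the count.

Finally, convexity gives $\int_{-1}^1(\cosh x+s\tau)^{-1}d\tau\ge2/\cosh x$. Thus

$$
\sigma_0(0)\ge\frac1{\pi\gamma}\int_{\mathbb R}\frac{dx}{\cosh x}=\frac1\gamma>1,
$$

and so $U(1)>0$. ∎

## 5. The comparison, and proof of part (ii)

Extend $T_\kappa$ by zero to $L^2(\mathbb R^3)$. Identify this space with $L^2(\mathbb R\times\mathbb S^2)$ by the unitary map $f\mapsto e^{-3x/2}f(e^{-x}\omega)$. Thus $p=e^{-x}\omega$ and $q=e^{-x'}\omega'$, and the interval $0\le x\le L$ corresponds to the shell $\kappa\le|p|\le1$. Put

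$$
d(x)=\min(|x|,|x-L|),\qquad\phi(x)=e^{-\theta d(x)/2}.
$$

The next lemma says that $T_\kappa$ and $S_L$ differ appreciably only near the two ends of the interval.

**Lemma 6.** *Uniformly in $L\ge1$,*

$$
|(T_\kappa-S_L)(x,\omega;x',\omega')|\le C\,\phi(x)\phi(x').
$$

*In particular, $\|T_\kappa-S_L\|_2\le C$.*

*Proof.* The change of variables multiplies kernels by $|p|^{3/2}|q|^{3/2}$, and $Q(p,q)=2|p||q|\big(\cosh(x-x')+s\,\omega\cdot\omega'\big)$. So the new kernel of $T_\kappa$ is exactly

$$
k(x-x',\omega\cdot\omega')\,b(p)\,b(q)\,\beta(p,q),\qquad
b(p)=v(p)\sqrt{\frac{\pi^2\gamma|p|}{D_\kappa(p)}},\qquad \beta=\frac{Q}{w+\kappa^2}.
$$

Here we set $b=0$ outside $\Omega$ and $\beta=1$ outside $\Omega^2$. Both $b$ and $\beta$ are uniformly bounded, by Lemma 4 and (4). We claim that

$$
|b(p)-\chi(x)|\le Ce^{-\theta d(x)}\qquad(x\in\mathbb R). \tag{9}
$$

By boundedness, we need only consider large $d(x)$.

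- If $x<0$, then $p\notin\Omega$, so $b(p)=0$.
- If $x>L$, the lower bound in Lemma 4 gives $|b(p)|\le C\sqrt{|p|/\kappa}=Ce^{-d(x)/2}$.
- If $0\le x\le L$, then $e^{-d(x)}=\max(|p|,\kappa/|p|)$. The expansion in Lemma 4 and the Hölder continuity of $v$ give $b(p)=1+O(|p|^\theta+\kappa^2/|p|^2)$.

This proves (9). For $x,x'\in[0,L]$, (4) also gives

$$
|\beta-1|\le C\big(|p|+|q|+\kappa^2/|p|^2\big)\le C\big(e^{-d(x)}+e^{-d(x')}\big).
$$

Combining this with (7) and (9), the kernel of $T_\kappa$ differs from the term $m=0$ of $S_L$ by at most

$$
Ce^{-|x-x'|}\big(e^{-\theta d(x)}+e^{-\theta d(x')}\big)\le C\phi(x)\phi(x').
$$

The last step uses $|d(x)-d(x')|\le|x-x'|$.

For $m\ne0$ and $x,x'\in[0,L]$ we have $|x-x'+mL|\ge d(x)+d(x')+(|m|-1)L$. By (7), the remaining terms of $S_L$ therefore sum to at most $Ce^{-d(x)-d(x')}$. This proves the pointwise bound. The Hilbert–Schmidt bound follows from $\int_{\mathbb R}\phi^2\le4/\theta$. ∎

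**Proof of Theorem 1(ii).** By (2) and Lemma 6, for $0<\varepsilon<1$,

$$
n(1+\varepsilon,S_L)-C\varepsilon^{-2}\le n(1,T_\kappa)\le n(1-\varepsilon,S_L)+C\varepsilon^{-2}.
$$

Divide by $2L=|\log|z||$ and use Lemmas 3 and 5:

$$
U(1+\varepsilon)\le\liminf_{z\uparrow0}\frac{N(z)}{|\log|z||}\le\limsup_{z\uparrow0}\frac{N(z)}{|\log|z||}\le U(1-\varepsilon).
$$

Letting $\varepsilon\to0$ shows that the limit exists and equals $U(1)\in(0,\infty)$. In particular $N(z)\to\infty$. Since $N(z)$ is finite for each $z<0$, the eigenvalues accumulate at $0$. ∎

This completes the proof of Theorem 1.

## 6. The bounded remainder

We show that, after boundedly many linear conditions are imposed, $T_\kappa-S_L$ is dominated by $\frac12|1-S_L|$. Write

$$
\mathcal E(f)=\langle\,|1-S_L|\,f,f\rangle.
$$

**Lemma 7.** *There is a subspace of codimension at most $C$ on which $\|\phi^{1/2}f\|^2\le C_1\mathcal E(f)$. The constants $C$ and $C_1$ are independent of $L$.*

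*Proof.* By the proof of Lemma 5, the functions $1-\sigma_\ell$ have finitely many zeros in total, each of finite order, and they tend to $1$ as $\ell+|y|\to\infty$. So we can choose an integer $M\ge1$, and a small interval around each zero $y_*$, such that:

- the intervals belonging to the same $\ell$ are disjoint;
- $|1-\sigma_\ell(y)|\ge c|y-y_*|^{2M}$ on the interval around a zero $y_*$ of $1-\sigma_\ell$;
- $|1-\sigma_\ell(y)|\ge c$ for all other $(\ell,y)$.

List as $(Y_j,y_j)$, $1\le j\le J$, the pairs consisting of a basis harmonic of some degree $\ell$ and a zero of $1-\sigma_\ell$. Using the basis (8), write

$$
f=f_*+\chi(x)\sum_{j=1}^Je^{iy_jx}g_j(x)Y_j(\omega).
$$

The $j$-th term collects the modes $e^{iyx}Y_j$ with $y$ in the interval around $y_j$. The function $f_*$ contains everything else, including the part of $f$ outside $[0,L]$. Each $g_j$ is a finite linear combination of the exponentials $e^{i(y-y_j)x}$, which are orthogonal on $[0,L]$. Parseval's identity gives

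$$
\|f_*\|^2+\sum_j\|g_j^{(M)}\|_{L^2(0,L)}^2\le C\,\mathcal E(f). \tag{10}
$$

Impose the $2MJ$ linear conditions $g_j^{(\nu)}(0)=g_j^{(\nu)}(L)=0$ for $0\le\nu<M$. Taylor's formula at the nearer endpoint and the Cauchy–Schwarz inequality give

$$
|g_j(x)|^2\le d(x)^{2M-1}\,\|g_j^{(M)}\|^2_{L^2(0,L)}\qquad(0\le x\le L).
$$

Since $\phi\le1$ and $\int_0^L\phi\,d^{\,2M-1}dx\le C$, the lemma follows from (10). ∎

**Proof of Theorem 2.** By Lemma 6, $T_\kappa-S_L=\phi^{1/2}B\phi^{1/2}$, where $B$ is self-adjoint and $\|B\|_2\le C\int\phi\le C$. So only boundedly many eigenvalues of $B$ exceed $1/(2C_1)$ in modulus.

Require $\phi^{1/2}f$ to be orthogonal to the corresponding eigenvectors, and impose the conditions of Lemma 7. This defines a subspace $X$, of codimension bounded independently of $L$, on which

$$
|\langle(T_\kappa-S_L)f,f\rangle|\le\frac1{2C_1}\|\phi^{1/2}f\|^2\le\frac12\mathcal E(f).
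$$

Let $X_+$ be the spectral subspace of $S_L$ for $(1,\infty)$, and let $X_-=X_+^\perp$. On $X_\pm$ we have $\langle(S_L-1)f,f\rangle=\pm\mathcal E(f)$. Hence the form of $T_\kappa-1$ is positive definite on $X\cap X_+$ and non-positive on $X\cap X_-$. By the variational principle,

$$
|n(1,T_\kappa)-n(1,S_L)|\le\operatorname{codim}X\le C.
$$

Lemmas 3 and 5 now give $N(z)=2L\,U(1)+O(1)=\mathcal U_0|\log|z||+O(1)$. ∎
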